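\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,enumerate}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\cB}{\mathcal B}
\newcommand{\cT}{\mathcal T}
\newcommand{\cR}{\mathcal R}
\newcommand{\fs}{\mathfrak s}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\Sol}{Sol}
\DeclareMathOperator{\Res}{Res}
\newcommand{\step}[1]{\medskip{\bf #1}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[The NLS equation with point mass data]{The nonlinear Schr\"odinger equation with point mass data:\\ Long-time asymptotics and connection formulas}
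\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the long-time behavior of the solutions of the cubic nonlinear Schr\"odinger equation that start from Dirac masses at the integers, with rapidly decreasing weights of any size. These solutions do not decay in space, and in the focusing case they describe polygonal vortex filaments. We show that their scattering matrix is a nonlinear Fourier series of the weights. In the defocusing case, this leads to an explicit bijection between the weights and the long-time profile. In the focusing case, an open and dense set of solutions resolves into radiation and infinite trains of solitons. All asymptotic formulas are uniform on the whole line.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}
The long-time behavior of decaying solutions of the nonlinear Schr\"odinger (NLS) equation
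\begin{equation}\label{nls}
iq_t+\tfrac12 q_{xx}-\sigma|q|^2q=0,\qquad \sigma=\pm1,
\end{equation}
is well understood. The leading term was found by Zakharov and Manakov \cite{ZM}. The nonlinear steepest descent method for Riemann-Hilbert (RH) problems \cite{DZ93} has since given rigorous formulas in the defocusing case $\sigma=1$ \cite{DZ94,DMM} and in the focusing case $\sigma=-1$ \cite{BJM}. A Dirac mass is critical for the scaling of \eqref{nls} and lies outside this theory. The solution $\alpha t^{-1/2-i\sigma|\alpha|^2}e^{ix^2/2t}$ associated with it does not decay in $x$, and its phase has no limit as $t\to0$ \cite{KPV}. For $\sigma=-1$, Hasimoto's transformation \cite{H} turns this solution into a vortex filament that starts from a corner \cite{GRV}.

We consider the interaction of several masses. Using an ansatz of Kita \cite{K}, Banica and Vega \cite{BV} constructed solutions of the form
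\begin{equation}\label{comb}
q(x,t)=t^{-1/2}\sum_{j\in\Z}A_j(t)e^{i(x-j)^2/2t},\qquad t>0,
\end{equation}
whose behavior as $t\to0$ is prescribed by a sequence of weights $\alpha=(\alpha_j)$:
\begin{equation}\label{data}
A_j(t)=\alpha_jt^{-i(2N-\nu_j)}+o(1),\qquad \nu_j=\sigma|\alpha_j|^2,\qquad N=\sum_j\nu_j.
\end{equation}
They used these solutions to define the evolution of polygonal lines under the binormal flow. The pseudo-conformal transformation
\begin{equation}\label{pc}
q(x,t)=t^{-1/2}e^{ix^2/2t}\,\overline{v(x/t,1/t)}
\end{equation}
identifies the solutions \eqref{comb} with the $2\pi$-periodic solutions of
\begin{equation}\label{per}
iv_s+\tfrac12v_{yy}=\frac{\sigma}{s}|v|^2v,\qquad 0<s<\infty.
\end{equation}
Banica, Luc\`a, Tzvetkov, and Vega \cite{BLTV} proved that, conversely, every periodic solution of positive Sobolev regularity satisfies \eqref{data} for some $\alpha$. Rougher weights are treated in \cite{BrV}, and the subject is surveyed in \cite{BVs}.

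These works describe the limit $t\to0$, in which \eqref{per} is weakly nonlinear. The solutions exist for all $t>0$, but we know of no result on the limit $t\to\infty$, even for two masses. In that limit, \eqref{per} is strongly nonlinear, and the energy identity does not even show that $v$ remains bounded. We find the behavior as $t\to\infty$ and express it explicitly in terms of $\alpha$. In other words, we solve the connection problem between the two ends of the time axis for \eqref{per}. The solution has five parts:
\begin{enumerate}[1.]
\item Construct Jost solutions, with logarithmic phases, for the nondecaying potential \eqref{comb}.
\item Compute the scattering data by letting $t\to0$.
\item Formulate an RH problem with a periodic reflection coefficient and periodically repeated poles.
\item Remove all but a bounded part of the jump, and all but finitely many poles, by steepest descent.
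\item Read off the asymptotics from the theory of decaying solutions.
\end{enumerate}

\subsection{Main results}
We assume throughout that $\alpha$ is rapidly decreasing, which means that $v$ is smooth. No smallness is assumed. There are four main theorems.

\begin{itemize}
\item[$(i)$] Theorems \ref{scatth} and \ref{locth} are {\it structural}. The first identifies the scattering matrix of \eqref{comb} with an explicit ordered product of matrices, one for each mass. The second shows that, in each sector $|x|\le Ct$, the solution agrees with a Schwartz class solution up to an error which is $O(t^{-n})$ for every $n$.

\item[$(ii)$] Theorems \ref{defth} and \ref{focth} are {\it asymptotic}. In the defocusing case, every solution satisfies
\[
q(x,t)=t^{-1/2-i|\phi(k_0)|^2}e^{ix^2/2t}\phi(k_0)+O(t^{-1}\log t),\qquad k_0=-\frac{x}{2t},
\]
uniformly for $x\in\R$, and $\alpha\mapsto\phi$ is an explicit bijection onto the smooth $\pi$-periodic functions. In the focusing case, soliton resolution holds for an open and dense set of weights.
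\end{itemize}
The focusing weights that we exclude are those which give spectral singularities or multiple eigenvalues. For them we prove only Theorem \ref{scatth}.

\subsection{Effect of the nonlinearity}
For the linear equation, the profile $\phi$ is the Fourier series $\sum\alpha_je^{2ijk}$. For \eqref{nls}, it is essentially the nonlinear Fourier series of Tao and Thiele \cite{TT}. The only other ingredients are a fixed change of variables in $\C$ and a logarithmic phase correction, each applied once at $t=0$ and once at $t=\infty$.

In the focusing case, one entry $a$ of the nonlinear Fourier series may have zeros in the unit disk. Each zero produces infinitely many solitons of equal height, whose velocities form an arithmetic progression. Thus two point masses can emit an infinite train of solitons. For a filament with two corners, solitons appear when the total turning angle exceeds $\pi$ and are absent when it is less than $\pi$ (Corollary \ref{polycor}). In the variables of \eqref{per}, the solitons are points on the circle at which $v$ blows up as $s\to0$.

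\subsection{Organisation of the paper}
Section \ref{datasec} reviews the limit $t\to0$ and defines the spectral data. The two structural theorems are proved in Sections \ref{scatsec} and \ref{locsec}, and the asymptotic formulas follow in Section \ref{asysec}. The appendix inverts the nonlinear Fourier series in the smooth class.

\subsection{Open problems}
Two questions are left open here.
\begin{enumerate}[1.]
\item What happens in the focusing case if $a$ vanishes on the unit circle? The simplest example is a filament with two corners and total turning angle exactly $\pi$.
\item Do the formulas extend to all $\alpha\in\ell^2$? The nonlinear Fourier series is not injective on $\ell^2(\Z)$ \cite{TT}, so the connection map may cease to be one-to-one.
\end{enumerate}

\section{Solutions with point mass data}\label{datasec}
Let $\|A\|_m=\sum_j(1+|j|)^m|A_j|$, and let $\fs$ be the space of sequences for which all these norms are finite. A {\it comb solution} is a function \eqref{pc}, where $v$ is a smooth solution of \eqref{per} on $(\R/2\pi\Z)\times(0,\infty)$. Expanding $v$ in a Fourier series, we obtain \eqref{comb} with $A(t)\in\fs$. Periodicity of $v$ is equivalent to the symmetry
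\begin{equation}\label{boost}
q(x+2\pi t,t)=e^{2\pi ix+2\pi^2it}q(x,t).
\end{equation}

The $L^2$ norm of $v$ is conserved, and so is $\sum|A_j(t)|^2$. Moreover,
\[
\frac{d}{ds}\int\Big(|v_y|^2+\frac\sigma s|v|^4\Big)dy=-\frac{\sigma}{s^2}\int|v|^4dy,\qquad \int|v|^4dy\le C(1+\|v_y\|_{L^2}).
\]
By Gronwall's inequality, $v$ is bounded in $H^1$ on $[s_0,\infty)$ for each $s_0>0$. Hence smooth periodic data at any one time determine a unique comb solution, and $\|A(t)\|_0$ is bounded as $t\to0$.

The next result is a version of theorems in \cite{BV,BLTV}. We include the short proof for our class.

\begin{proposition}\label{shortprop}
For each comb solution there is an $\alpha\in\fs$ such that \eqref{data} holds with an error which is $O(t)$ in every norm $\|\cdot\|_m$. Each $\alpha\in\fs$ arises from exactly one comb solution.
\end{proposition}

\begin{proof}
Substitution of \eqref{comb} into \eqref{nls} gives
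\begin{equation}\label{Asys}
i\dot A_j=\frac\sigma t\sum_{j_1-j_2+j_3=j}e^{-i\omega/t}A_{j_1}\bar A_{j_2}A_{j_3},\qquad\omega=(j_1-j_2)(j_3-j_2).
\end{equation}
The terms with $\omega=0$ add up to $t^{-1}\Omega_j(A)A_j$, where $\Omega_j(A)=\sigma(2\sum_l|A_l|^2-|A_j|^2)$. For small $t$, we use the variables
\[
D_j=A_j+\sigma t\sum_{\omega\neq0}\omega^{-1}e^{-i\omega/t}A_{j_1}\bar A_{j_2}A_{j_3}.
\]
They satisfy $i\dot D_j=t^{-1}\Omega_j(D)D_j+G_j(D,t)$. Here $\|G\|_m\le C\|D\|_m$ as long as $\|D\|_0$ is bounded, and $G$ is Lipschitz on bounded sets in each norm, uniformly in $t$. Since $\Omega_j$ is real, $|D_j|$ changes at a rate of at most $|G_j|$. So all the norms $\|D\|_m$ stay bounded, and $(|D_j|)$ converges at the rate $O(t)$ in each of them. Therefore $\Omega_j(D(t))=\Omega_j^0+O(t)$ uniformly in $j$, and $(D_jt^{i\Omega_j^0})$ converges at the same rate. This proves the first claim.

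The variables $\tilde D_j=D_jt^{i\Omega_j(D)}$ satisfy a differential equation whose right-hand side is $O(|\log t|)$, with Lipschitz constant $O(\log^2t)$, on bounded sets in each norm. These bounds are integrable at $t=0$, so there is exactly one local solution with $\tilde D(0)=\alpha$. It is smooth by persistence of regularity, and it extends to all $t>0$.
\end{proof}

We now define the spectral data in terms of $\alpha$. For $w\in\C$, let
\begin{equation}\label{Bdef}
\cB(w)=\frac{\sqrt{2\pi}\,e^{i\pi/4+\pi\nu/2}}{\Gamma(1+i\nu)}\,w,\qquad\nu=\sigma|w|^2.
\end{equation}
Then $|\cB(w)|^2=\sigma(e^{2\pi\nu}-1)$. Thus $\cB$ is a diffeomorphism of $\C$ onto $\C$ if $\sigma=1$, and onto the open unit disk if $\sigma=-1$. Set
\begin{equation}\label{Tdef}
\beta_j=\cB(\alpha_j)\exp\Big(-2i\sum_{l\neq j}\nu_l\log|j-l|\Big),\qquad
T_j(z)=\begin{pmatrix}e^{\pi\nu_j}&\beta_jz^j\\ \sigma\bar\beta_jz^{-j}&e^{\pi\nu_j}\end{pmatrix}.
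\end{equation}
For $|z|=1$ and an interval $\mathcal J\subset\Z$, let $S_{\mathcal J}$ be the product of the matrices $T_j$, $j\in\mathcal J$, with larger indices to the left. We write
\begin{equation}\label{Sdef}
S=S_\Z=\cdots T_1T_0T_{-1}\cdots=\begin{pmatrix}a&b\\ \sigma\bar b&\bar a\end{pmatrix},\qquad |a|^2-\sigma|b|^2=1.
\end{equation}
Up to the order of the factors, this is the nonlinear Fourier series of $F_j=\beta_je^{-\pi\nu_j}$ \cite{TT}. Let $u^-$ be the first column of $S_{\le0}$ and $u^+$ the second column of $S_{\ge1}^{-1}$, so that $a=\det(u^-,u^+)$.

Multiplying out, we see that the first row of $S_{\mathcal J}$ is $\exp(\pi\sum_{\mathcal J}\nu_j)$ times a sum of terms
\[
(F_{j_1}z^{j_1})(\sigma\bar F_{j_2}z^{-j_2})(F_{j_3}z^{j_3})\cdots,\qquad j_1>j_2>j_3>\cdots.
\]
Terms of even length make up the $(11)$ entry, and terms of odd length make up the $(12)$ entry. The coefficients converge in every norm $\|\cdot\|_m$. Hence the $(11)$ entry is a power series in $z$, and the exponents in the $(12)$ entry lie between $\inf\mathcal J$ and $\sup\mathcal J$. In particular, $a$ and $u^\pm$ are analytic in the unit disk and smooth up to its boundary, and $a|_{z=0}=e^{\pi N}$. The vectors $u^\pm$ do not vanish for $z\ne0$, because each is a finite product of invertible matrices applied to a vector close to a basis vector.

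We call $\alpha$ {\it regular} if $a$ has no zeros on the unit circle and only simple zeros inside it.

\begin{lemma}\label{reglemma}
If $\sigma=1$, then $|a|\ge1$ in the closed unit disk, so every $\alpha$ is regular. If $\sigma=-1$, then the regular $\alpha$ form an open and dense subset of $\fs$.
\end{lemma}

\begin{proof}
If $\alpha$ is supported in $[-n,n]$, then $a$ is the first entry of the vector
\begin{equation}\label{layers}
T_n(1)\,\Delta\,T_{n-1}(1)\,\Delta\cdots\Delta\,T_{-n}(1)\begin{pmatrix}1\\0\end{pmatrix},\qquad\Delta=\diag(1,z).
\end{equation}
For $\sigma=1$, the form $|u_1|^2-|u_2|^2$ is preserved by $T_j(1)$ and is not decreased by $\Delta$ when $|z|\le1$. Hence $|a|\ge1$, and the general case follows by approximation.

For $\sigma=-1$, openness is clear. The discriminant of the polynomial \eqref{layers}, and its resultant with $z^{2n}\overline{a(1/\bar z)}$, are real analytic in $\alpha\in\C^{2n+1}$. Both are nonzero if $\alpha_{\pm n}$ are small and nonzero and all other weights vanish. They are therefore nonzero on a dense set, and on this set $\alpha$ is regular.
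\end{proof}

From now on we put $z=e^{2ik}$ and regard $a,b,u^\pm$ as $\pi$-periodic functions of $k$. Let $\cZ$ be the set of zeros of $a$ in the upper half-plane $\C_+$. For $\kappa\in\cZ$, define $b_\kappa\neq0$ by $u^-(\kappa)=b_\kappa u^+(\kappa)$. For regular $\alpha$, set
\begin{equation}\label{rdef}
r=\frac{\sigma\bar b}{a},\qquad \nu=\frac1\pi\log|a|=-\frac1{2\pi}\log(1-\sigma|r|^2),\qquad c_\kappa=\frac{b_\kappa}{a'(\kappa)}.
\end{equation}
Write $\nu(k)=\sum\hat\nu_ne^{2ink}$. Jensen's formula gives
\begin{equation}\label{jensen}
N=\hat\nu_0-\frac2\pi\sum_{\kappa\in\cZ,\ 0\le\re\kappa<\pi}\im\kappa.
\end{equation}

\section{The scattering data}\label{scatsec}
In this section we show that the quantities just defined are the scattering data of the comb solution. Equation \eqref{nls} is the compatibility condition of the Lax pair
\begin{equation}\label{lax}
\begin{cases}\Psi_x=(-ik\sigma_3+Q)\Psi,\\ \Psi_t=\big(-ik^2\sigma_3+kQ+\frac i2\sigma_3(Q_x-Q^2)\big)\Psi,\end{cases}\qquad Q=\begin{pmatrix}0&q\\ \sigma\bar q&0\end{pmatrix},
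\end{equation}
where $\sigma_3=\diag(1,-1)$. We use the notation
\[
\theta=kx+k^2t,\qquad X=x+2kt,\qquad G^\#(k)=\Sigma\,\overline{G(\bar k)}\,\Sigma^{-1},\qquad\Sigma=\begin{pmatrix}0&1\\ \sigma&0\end{pmatrix},
\]
and we write $[G]_j$ for the $j$th column of a matrix $G$.

\begin{theorem}[Scattering data]\label{scatth}
Let $q$ be the comb solution with weights $\alpha\in\fs$. For $k\in\R$, the Lax pair \eqref{lax} has solutions $\Psi^\pm=\mu^\pm e^{-i\theta\sigma_3}$ with the following properties.
\begin{enumerate}[$(a)$]
\item For each $t>0$, the functions $\mu^\pm$ are continuous and bounded in $(x,k)$, $\det\mu^\pm=1$, and $(\mu^\pm)^\#=\mu^\pm$. Moreover, $\mu^\pm(|X|/t)^{-iN\sigma_3}\to I$ as $X\to\pm\infty$, uniformly in $k$.
\item $\Psi^-=\Psi^+S$, where $S$ is given by \eqref{Sdef}.
\item The columns $[\mu^-]_1$ and $[\mu^+]_2$ extend to bounded analytic functions of $k\in\C_+$, continuous up to $\R$. At each $\kappa\in\cZ$, they satisfy $[\mu^-]_1=b_\kappa e^{2i\theta}[\mu^+]_2$.
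\end{enumerate}
\end{theorem}

\begin{remark}
For $\sigma=-1$ and $k=0$, the matrix $\Psi$ encodes the parallel frame of the filament. Steps 1 and 3 below are then a matrix version of the analysis of this frame as $t\to0$ in \cite{BV}, where the logarithmic phases and the passage through a self-similar profile at each corner already appear.
\end{remark}

\noindent{\it Proof of Theorem \ref{scatth}.}
Fix $k\in\R$ and regard $Y=e^{i\theta\sigma_3}\Psi$ as a function of $(X,t)$. Then \eqref{lax} becomes
\begin{equation}\label{Ylax}
Y_X=PY,\qquad Y_t=VY,\qquad P=\begin{pmatrix}0&p\\ \sigma\bar p&0\end{pmatrix},\qquad V=\tfrac i2\sigma_3(P_X-P^2),
\end{equation}
where
\[
p=qe^{2i\theta}=t^{-1/2}\sum_jB_je^{i(X-j)^2/2t},\qquad B_j=A_j(t)z^j.
\]
The function $p(X,t)$ is again a solution of \eqref{nls}.

We will twice use the following consequence of the Arzel\`a-Ascoli theorem. If the coefficients of a family of linear differential equations on a compact interval are uniformly bounded and converge weakly, then the transfer matrices converge to that of the limit equation.

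\step{Step 1: Construct the Jost solutions.}
Fix $T>0$. In this step, all constants are uniform for $0<t\le T$ and $k\in\R$. Let $\cT(X_2,X_1)$ be the transfer matrix of $Y_X=PY$, and define
\[
\Lambda(X)=\exp\Big(\frac i2\sigma_3\sum_j\sigma|A_j(t)|^2\log\frac{(X-j)^2+t}{t^2}\Big),
\]
\[
\mathcal K(X_2,X_1)=\Lambda(X_2)^{-1}\cT(X_2,X_1)\Lambda(X_1).
\]
The matrix $\Lambda$ is unitary and does not depend on $k$. For an interval $\mathcal I\subset\R$, let
\[
\epsilon(\mathcal I)=\sum_j|A_j(t)|\frac{\sqrt t}{\sqrt t+\dist(j,\mathcal I)}.
\]

\begin{lemma}\label{adlemma}
There are constants $\epsilon_0,C>0$ such that $|\mathcal K(X_2,X_1)-I|\le C\epsilon(\mathcal I)$ whenever $X_1,X_2\in\mathcal I$ and $\epsilon(\mathcal I)\le\epsilon_0$.
\end{lemma}

\begin{proof}
Let $\zeta_j=(X-j)/\sqrt t$ and $h_j=(1+|\zeta_j|)^{-1}$. Then
\[
\epsilon:=\epsilon(\mathcal I)=\sum_j|B_j|\sup_{\mathcal I}h_j,\qquad t^{-1/2}\int_{\mathcal I}h_j^2\,dX\le2\sup_{\mathcal I}h_j.
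\]
We use the approximate primitive of $p$ given by
\[
\rho=\sum_jB_je^{i\zeta_j^2/2}g(\zeta_j),\qquad g(\zeta)=\frac{\zeta}{i(1+\zeta^2)}.
\]
On $\mathcal I$ we have $|\rho|\le C\epsilon$. Since $i\zeta g+g'=1+O((1+\zeta^2)^{-1})$ and $|p|\le Ct^{-1/2}$, we also have
\[
|p-\rho_X|+|p||\rho|^2\le Ct^{-1/2}\sum_j|B_j|h_j^2,
\]
where the Cauchy-Schwarz inequality is used for the second term. The integral of the right-hand side over $\mathcal I$ is $O(\epsilon)$.

Let $R=\big(\begin{smallmatrix}0&\rho\\ \sigma\bar\rho&0\end{smallmatrix}\big)$ and $Y=(I+R)Z$. For small $\epsilon_0$, we obtain
\[
Z_X=(I+R)^{-1}(PR+P-R_X)Z=(PR+\mathcal E)Z,\qquad\int_{\mathcal I}|\mathcal E|\,dX\le C\epsilon,
\]
where $PR=\sigma\diag(p\bar\rho,\bar p\rho)$ and
\[
p\bar\rho=t^{-1/2}\sum_{j,l}B_l\bar B_je^{i(\zeta_l^2-\zeta_j^2)/2}\,\overline{g(\zeta_j)}.
\]
The terms with $l=j$ equal $\frac i2|B_j|^2\partial_X\log((X-j)^2+t)$. For $l\neq j$, the phase is linear in $X$ with slope $(j-l)/t$. An integration by parts bounds the integral of such a term over any subinterval of $\mathcal I$ by $C\sqrt t\,|B_l||B_j|\sup_{\mathcal I}h_j$. Hence
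\[
\exp\int_{X_1}^XPR=\Lambda(X)\Lambda(X_1)^{-1}(I+O(\epsilon)).
\]
This diagonal matrix and its inverse are bounded, so Gronwall's inequality completes the proof.
\end{proof}

Choose $L$ and $\lambda$ so that $\sum_{|j|>L}|A_j(t)|\le\epsilon_0/2$ and $\|A(t)\|_0\le\lambda\epsilon_0/2$ for all $t\le T$. The integral of $|p|$ over the intervals $|X-j|<\lambda\sqrt t$, $|j|\le L$, is bounded. Their complement has at most $2L+2$ components, and the lemma applies to each. Consequently,
\begin{equation}\label{Tbound}
|\cT(X_2,X_1)|\le C,\qquad X_1,X_2,k\in\R,\quad0<t\le T.
\end{equation}
Since $\epsilon([X,\infty))\to0$ as $X\to\infty$, and similarly at $-\infty$, the lemma shows that the limits
\[
Y^\pm(X)=\lim_{X'\to\pm\infty}\cT(X,X')\Lambda(X')
\]
exist uniformly in $k$. It also shows that $\Lambda(X)^{-1}Y^\pm(X)=I+O(\epsilon(\mathcal I))$ for large $\pm X$, where $\mathcal I$ is the half-line from $X$ to $\pm\infty$. By dominated convergence, $\Lambda(X)(|X|/t)^{-iN\sigma_3}\to I$ as $|X|\to\infty$. Thus $\mu^\pm=e^{-i\theta\sigma_3}Y^\pm e^{i\theta\sigma_3}$ have the properties in $(a)$.

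\step{Step 2: Verify the $t$-part.}
Let $Y$ be an invertible solution of both equations in \eqref{Ylax}. By Step 1, $Y=Y^\pm C^\pm(t)$, where
\[
C^\pm(t)=\lim_{X\to\pm\infty}(|X|/t)^{-iN\sigma_3}Y(X,t).
\]
We must show that $C^\pm$ are constant.

Let $t$ range over a compact interval and write $p=e^{iX^2/2t}f$. Then $f$, $f_X$, and $f_{XX}$ are bounded. Put $\rho_0=tp/(iX)$. Since $p_t=\frac i2p_{XX}+O(1)$, we have
\[
\partial_t\rho_0=e^{iX^2/2t}\Big(-\frac X{2t}f+if_X\Big)+O(X^{-1}),\qquad
V_{12}=e^{iX^2/2t}\Big(-\frac X{2t}f+\frac i2f_X\Big).
\]
Write $Y=(I+R_0)Z$, where $R_0$ is formed from $\rho_0$ as $R$ was from $\rho$. Then $Z_t=(I+R_0)^{-1}(V+VR_0-\partial_tR_0)Z$, that is,
\[
Z_t=\left[\begin{pmatrix}-i\sigma|p|^2&w\\ \sigma\bar w&i\sigma|p|^2\end{pmatrix}+O(X^{-1})\right]Z,\qquad w=-\frac i2e^{iX^2/2t}f_X.
\]
These coefficients are bounded. Apply the Riemann-Lebesgue lemma, in the variable $1/t$, to each term of the series for $w$ and $|p|^2$. It shows that $w\to0$ and $\sigma|p|^2\to N/t$ weakly in $t$ as $|X|\to\infty$. Hence $Z(X,t_2)Z(X,t_1)^{-1}\to(t_2/t_1)^{-iN\sigma_3}$, which gives $C^\pm(t_2)=C^\pm(t_1)$.

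\step{Step 3: Let $t\to0$.}
We first recall the solution for one mass; the same parabolic cylinder functions appear in \cite{I}. Consider the system
\begin{equation}\label{LZ}
u_1'=Be^{i\zeta^2/2}u_2,\qquad u_2'=\sigma\bar Be^{-i\zeta^2/2}u_1,
\end{equation}
with $B\ne0$, and let $\nu_*=\sigma|B|^2$. Then $u_2''+i\zeta u_2'=\nu_*u_2$, and one solution is
\[
u_2=e^{\pi\nu_*/4}e^{-i\zeta^2/4}D_{-i\nu_*}(-e^{-i\pi/4}\zeta).
\]
The expansions in \cite[\S16.5]{WW} give $(u_1,u_2)=(0,|\zeta|^{-i\nu_*})+o(1)$ as $\zeta\to-\infty$, and
\[
(u_1,u_2)=\big(\cB(B)\zeta^{i\nu_*},\,e^{\pi\nu_*}\zeta^{-i\nu_*}\big)+o(1),\qquad\zeta\to+\infty.
\]
A second solution is $(\bar u_2,\sigma\bar u_1)$. Thus the transfer matrix $\cT_B$ of \eqref{LZ} satisfies
\begin{equation}\label{LZlim}
\lim_{\lambda\to\infty}\lambda^{-i\nu_*\sigma_3}\cT_B(\lambda,-\lambda)\lambda^{i\nu_*\sigma_3}=\begin{pmatrix}e^{\pi\nu_*}&\cB(B)\\ \sigma\overline{\cB(B)}&e^{\pi\nu_*}\end{pmatrix}.
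\end{equation}
This is trivially true also for $B=0$.

We claim that
\begin{equation}\label{cross}
\mathcal K(X_2,X_1)\to T_j(z)\qquad\text{as }t\to0,
\end{equation}
locally uniformly for $X_1\in(j-1,j)$ and $X_2\in(j,j+1)$. Fix a large $\lambda$. By Lemma \ref{adlemma}, the intervals $[X_1,j-\lambda\sqrt t]$ and $[j+\lambda\sqrt t,X_2]$ contribute factors $I+O(\lambda^{-1}+\sqrt t)$.

On the interval between them, put $X=j+\sqrt t\,\zeta$. Proposition \ref{shortprop} gives
\[
\Lambda(X)=(1+\zeta^2)^{i\nu_j\sigma_3/2}e^{i\gamma_j\sigma_3}(I+o(1)),\qquad
\gamma_j=\sum_{l\ne j}\nu_l\log|j-l|-\Big(N-\frac{\nu_j}2\Big)\log t.
\]
As a function of $\zeta$, the matrix $e^{-i\gamma_j\sigma_3}Y$ solves the first equation in \eqref{Ylax} with the potential
\[
e^{-2i\gamma_j}\sum_lB_l\exp\Big(\frac i2\Big(\zeta+\frac{j-l}{\sqrt t}\Big)^2\Big).
\]
This potential is bounded, and the terms with $l\ne j$ tend weakly to zero on $[-\lambda,\lambda]$. In the term with $l=j$, the powers of $t$ cancel by \eqref{data}. So the weak limit is $Be^{i\zeta^2/2}$ with
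\[
B=\alpha_jz^j\exp\Big(-2i\sum_{l\ne j}\nu_l\log|j-l|\Big).
\]
Let $t\to0$ and then $\lambda\to\infty$. Since $\cB$ commutes with rotations, \eqref{LZlim} gives \eqref{cross}.

At $X=\pm(L+\frac12)$, we have $\Lambda^{-1}Y^\pm=I+O(\sum_{|j|>L}|\alpha_j|)+o(1)$ as $t\to0$. We apply \eqref{cross} to the integers in $[-L,L]$ and then let $L\to\infty$. The result is
\begin{equation}\label{limits}
\Lambda(X)^{-1}Y^-(X)\to S_{\le0},\qquad\Lambda(X)^{-1}Y^+(X)\to S_{\ge1}^{-1},\qquad t\to0,
\end{equation}
locally uniformly for $X\in(0,1)$. By Step 2, $(Y^+)^{-1}Y^-$ does not depend on $(X,t)$. It therefore equals $S_{\ge1}S_{\le0}=S$, which proves $(b)$.

\step{Step 4: Continue analytically.}
The functions $\mu^\pm$ satisfy
\begin{equation}\label{mux}
\mu_x=-ik[\sigma_3,\mu]+Q\mu.
\end{equation}
For $L>x$, let $\mu^L$ be the solution of \eqref{mux} that equals $(L/t)^{iN\sigma_3}$ at the point $L$. The Volterra equation on $[x,L]$ shows that $[\mu^L]_2$ is entire in $k$ and bounded in $\overline{\C_+}$. Hence it is the Poisson integral of its values on $\R$. These values are bounded uniformly in $L$ by \eqref{Tbound}, and they converge pointwise to $[\mu^+]_2$. So the Poisson integral of $[\mu^+]_2$ is analytic in $\C_+$. The same argument applies to $[\mu^-]_1$.

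By analytic continuation, $[\Psi^-]_1$ and $[\Psi^+]_2$ solve \eqref{lax} for all $k\in\C_+$, and their determinant is $a$. For real $k$ and $x=\frac12$, equation \eqref{limits} gives
\[
\Lambda(\tfrac12)^{-1}[\mu^-]_1\to\diag(1,e^{ik})u^-,\qquad\Lambda(\tfrac12)^{-1}[\mu^+]_2\to\diag(e^{-ik},1)u^+,\qquad t\to0.
\]
The convergence is bounded, and the limits are bounded analytic functions in $\C_+$. By the Poisson formula, the same limits hold for $k\in\C_+$. At $\kappa\in\cZ$, the two solutions are therefore nonzero and proportional, with a factor that does not depend on $(x,t)$. The limits show that this factor is $b_\kappa$.
\hfill$\Box$

\section{A localization theorem}\label{locsec}
Suppose now that $\alpha$ is regular. Define
\begin{equation}\label{Mdef}
M(x,t,k)=\Big(\frac{[\mu^-]_1}{a},\,[\mu^+]_2\Big),\qquad k\in\C_+,
\end{equation}
and extend $M$ to the lower half-plane by the rule $M=M^\#$. Let $\mathsf L(h)=\big(\begin{smallmatrix}1&0\\h&1\end{smallmatrix}\big)$ and $\mathsf U(h)=\big(\begin{smallmatrix}1&h\\0&1\end{smallmatrix}\big)$. By Theorem \ref{scatth}, $\det M=1$, and $M$ is bounded outside any fixed disks around its poles. Its boundary values on $\R$ satisfy $M_+=\mu^+\mathsf L(re^{2i\theta})$ and $M_+=M_-J$, where
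\begin{align}\label{J1}
J&=\mathsf U(-\sigma\bar re^{-2i\theta})\,\mathsf L(re^{2i\theta})\\ \label{J2}
&=\mathsf L(re^{2\pi\nu}e^{2i\theta})\,e^{-2\pi\nu\sigma_3}\,\mathsf U(-\sigma\bar re^{2\pi\nu}e^{-2i\theta}).
\end{align}
At the poles in $\C_+$,
\begin{equation}\label{res}
\Res_\kappa[M]_1=c_\kappa e^{2i\theta(\kappa)}[M(\kappa)]_2,\qquad\kappa\in\cZ.
\end{equation}
The jump does not decay, there may be infinitely many poles, and $M$ has in general no limit at infinity. We will compare $M$ with the solution of an ordinary RH problem.

We use the following standard result of inverse scattering; see \cite[Part I, Ch.~II]{FT} and \cite{BC}. Let $\tilde r\in C_c^\infty(\R)$, let $\tilde\cZ\subset\C_+$ be finite, and let $\tilde c_\kappa\neq0$ for $\kappa\in\tilde\cZ$. If $\sigma=1$, assume that $\sup|\tilde r|<1$ and $\tilde\cZ=\emptyset$. Then there is a Schwartz class solution $\tilde q$ of \eqref{nls} with these scattering data. This means that the matrix $\tilde M$, formed as in \eqref{Mdef} from the Jost solutions of $\tilde q$, tends to $I$ at infinity and satisfies \eqref{J1} and \eqref{res} with the data $(\tilde r,\tilde\cZ,\tilde c_\kappa)$.

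\begin{theorem}[Localization]\label{locth}
Let $q$ be a comb solution with regular weights, and let $K>0$. There is a Schwartz class solution $\tilde q$ of \eqref{nls} such that, for every $n$,
\[
q(x,t)=\tilde q(x,t)+O(t^{-n}),\qquad t\to\infty,
\]
uniformly for $|k_0|\le K$, where $k_0=-x/2t$. The scattering data of $\tilde q$ are given by \eqref{tdata} below.
\end{theorem}

\noindent{\it Proof.}
We conjugate and deform as in \cite{DZ93}, but only away from the stationary point $k_0$. Since $r$ is not analytic, we use $\bar\partial$-extensions as in \cite{MM,DMM}. Note that
\begin{equation}\label{sign}
|e^{2i\theta(k)}|=e^{-4t(\re k-k_0)\im k}.
\end{equation}
Throughout the proof, $t\ge1$ and $|k_0|\le K$.

\step{Step 1: Define the local data.}
Choose $K'>K$ so that no point of $\cZ$ has real part $\pm K'$. Let $\cZ_l$, $\tilde\cZ$, and $\cZ_r$ be the parts of $\cZ$ on which $\re\kappa<-K'$, $|\re\kappa|<K'$, and $\re\kappa>K'$, respectively. Choose $\chi\in C_c^\infty(\R)$ with $0\le\chi\le1$ and $\chi=1$ on $[-K',K']$. Let
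\[
\tilde\nu=-\frac1{2\pi}\log(1-\sigma\chi^2|r|^2),\qquad f=(\nu-\tilde\nu)1_{(-\infty,0)}.
\]
The function $f$ is smooth, vanishes on $[-K',\infty)$, and equals $\nu$ near $-\infty$. Define
\begin{equation}\label{ddef}
d(k)=\lim_{L\to\infty}(2L)^{iN}\exp\Big(i\int_{-L}^{-K'}\frac{f(s)}{s-k}ds\Big)\prod_{\kappa\in\cZ_l,\ \re\kappa>-L}\frac{k-\bar\kappa}{k-\kappa}.
\end{equation}

\begin{lemma}\label{dlemma}
The limit \eqref{ddef} exists and is meromorphic off $(-\infty,-K']$. It has the following properties.
\begin{enumerate}[$(a)$]
\item $\overline{d(\bar k)}=d(k)^{-1}$, and $d_+=d_-e^{-2\pi f}$ on $\R$.
\item $d$ and $d^{-1}$ are bounded outside any fixed disks around the points of $\cZ_l$ and their conjugates. All derivatives of $d_+$ are bounded on $\R$.
\item $d(k)(2k)^{-iN}\to1$ as $k\to+\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
On $(-\infty,-K')$, we have $f=\hat\nu_0+F'$, where $F$ is bounded and $F(-K')=0$. We integrate by parts and apply Euler's product for the gamma function to each arithmetic progression in $\cZ_l$. By \eqref{jensen}, the powers of $L$ cancel, and
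\[
d(k)=(2k+2K')^{i\hat\nu_0}\exp\Big(i\int_{-\infty}^{-K'}\frac{F(s)\,ds}{(s-k)^2}\Big)\prod_\kappa(2\pi)^{-\frac{2i}{\pi}\im\kappa}\,\frac{\Gamma((k-\kappa)/\pi)}{\Gamma((k-\bar\kappa)/\pi)}.
\]
The product runs over the $\kappa\in\cZ$ with $-K'-\pi\le\re\kappa<-K'$. Stirling's formula and \eqref{jensen} now give $(c)$, and $(a)$ follows from the Plemelj formula.

For $k\in\C_+$, equation \eqref{ddef} shows that $\log|d|$ is the sum of the Poisson integral of $-\pi f$ and the series
\[
\frac12\sum_{\kappa\in\cZ_l}\log\Big(1+\frac{4\im\kappa\,\im k}{|k-\kappa|^2}\Big).
\]
Both are bounded outside the disks. For $n\ge1$, the $n$th derivative of $\log d_+$ is the sum of a Cauchy transform of $f^{(n)}$ and a series with terms $O(|k-\kappa|^{-2})$. The Cauchy transform is bounded: use the bound on $f^{(n+1)}$ where $|s-k|<1$, and integrate by parts elsewhere. This proves $(b)$.
\end{proof}

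Let $\tilde q$ be the Schwartz class solution with the scattering data
\begin{equation}\label{tdata}
\tilde r=\chi\,r\,\frac{\overline{d_+}}{d_+},\qquad\tilde\cZ,\qquad\tilde c_\kappa=c_\kappa d(\kappa)^{-2}.
\end{equation}
Then $e^{-2\pi\tilde\nu}=1-\sigma|\tilde r|^2$, and $\tilde r=\chi rd^{-2}$ on $[-K',\infty)$.

\step{Step 2: Bound $\tilde M$.}
We claim that, outside any fixed disks around its poles,
\begin{equation}\label{Mtbound}
|\tilde M(x,t,k)|\le Ct.
\end{equation}
If $\sigma=-1$, the Jost solutions are unitary for real $k$. By the maximum principle, their analytic columns are bounded by $1$. The coefficient $\tilde a$ does not depend on $(x,t)$, so \eqref{Mtbound} holds.

If $\sigma=1$, write the jump \eqref{J1} for $\tilde M$ as $(I-w_-)^{-1}(I+w_+)$. Then $\tilde M_+=m(I+w_+)$, where
\[
m=I+\mathcal C_wm,\qquad\mathcal C_wm=\mathcal C_+(mw_-)+\mathcal C_-(mw_+),
\]
and $\mathcal C_\pm$ are the Cauchy projections on $\R$. Since $w_\pm$ are strictly triangular of opposite types, $\|\mathcal C_w\|_{L^2\to L^2}\le\sup|\tilde r|<1$. Hence $\|m-I\|_{L^2}\le C$. The functions $\partial_kw_\pm$ are $O(t)$ and are supported in a fixed compact set. Differentiating the equation in $k$ therefore gives $\|\partial_km\|_{L^2}\le Ct$. Sobolev's inequality and the maximum principle yield \eqref{Mtbound}.

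\step{Step 3: Conjugate and deform.}
Let $H=Md^{-\sigma_3}$. Its jump matrix is $d_-^{\sigma_3}Jd_+^{-\sigma_3}$. Define
\[
g_1=(rd^{-2}-\tilde r)1_{(0,\infty)},\qquad g_2=-\sigma\big(\bar re^{2\pi\nu}d_+^2-\bar{\tilde r}e^{2\pi\tilde\nu}\big)1_{(-\infty,0)}.
\]
These functions are smooth with bounded derivatives, and they are supported in $[K',\infty)$ and $(-\infty,-K']$, respectively. Using \eqref{J1} for $k>0$, and \eqref{J2} together with Lemma \ref{dlemma}$(a)$ for $k<0$, we obtain
\begin{equation}\label{factor}
d_-^{\sigma_3}Jd_+^{-\sigma_3}=(G^\#)^{-1}\tilde JG,\qquad G=\mathsf L(g_1e^{2i\theta})\,\mathsf U(g_2e^{-2i\theta}),
\end{equation}
where $\tilde J$ is the jump matrix of $\tilde M$.

Fix $n\ge3$ and a strip $0\le\im k\le\eta_0$ whose distance from $\cZ$ is positive. Let $\psi$ be a smooth cutoff function which equals $1$ near $0$ and $0$ near $\eta_0$. Extend $g_j$ to the strip by
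\[
\hat g_j(k)=\psi(\im k)\sum_{l=0}^n\frac{(i\im k)^l}{l!}g_j^{(l)}(\re k).
\]
Then $|\bar\partial\hat g_j|\le C(\im k)^n$. In the strip, we set
\[
\cR=\mathsf L(-\hat g_1e^{2i\theta})\,\mathsf U(-\hat g_2e^{-2i\theta}).
\]

We next remove the distant poles. Choose disjoint disks of equal radius around the points of $\cZ$, away from the strip. Let $\psi_\kappa$ be translates of one smooth cutoff function, supported in these disks and equal to $1$ near their centers. By \eqref{res},
\begin{align*}
&\Res_\kappa[H]_1=\gamma_\kappa[H(\kappa)]_2,&&\gamma_\kappa=c_\kappa d(\kappa)^{-2}e^{2i\theta(\kappa)},&&\kappa\in\tilde\cZ\cup\cZ_r,\\
&\Res_\kappa[H]_2=\gamma_\kappa[H(\kappa)]_1,&&\gamma_\kappa=c_\kappa^{-1}(\Res_\kappa d)^2e^{-2i\theta(\kappa)},&&\kappa\in\cZ_l,
\end{align*}
and in each case the other column is analytic at $\kappa$. In the disk around $\kappa$, we set
\[
\cR=\mathsf L\Big(-\frac{\gamma_\kappa\psi_\kappa}{k-\kappa}\Big)\quad\text{if }\kappa\in\cZ_r,\qquad
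\cR=\mathsf U\Big(-\frac{\gamma_\kappa\psi_\kappa}{k-\kappa}\Big)\quad\text{if }\kappa\in\cZ_l.
\]
We put $\cR=I$ in the rest of $\C_+$ and extend $\cR$ to the lower half-plane by $\cR=\cR^\#$.

The constants $c_\kappa$ take finitely many values. Hence \eqref{sign} and Lemma \ref{dlemma}$(b)$ give
\[
|\gamma_\kappa|\le Ce^{-ct|\re\kappa-k_0|},\qquad\kappa\in\cZ_l\cup\cZ_r.
\]
On the supports of $\hat g_1$ and $\hat g_2$, we have $|\re k-k_0|\ge c(1+|k|)$, and the exponentials have modulus $e^{-4t|\re k-k_0|\im k}$. It follows that, away from the poles,
\begin{equation}\label{dbarR}
|\cR^{-1}\bar\partial\cR|\le Ct^{-n}(1+|k|)^{-n}.
\end{equation}

\step{Step 4: Compare $M$ with $\tilde M$.}
Let $E=H\cR\tilde M^{-1}$. By \eqref{factor}, $E$ is continuous across $\R$. The product $H\cR$ is analytic near the points of $\cZ_l\cup\cZ_r$. At the points of $\tilde\cZ$, it satisfies the same residue conditions as $\tilde M$. So $E$ has no poles. For fixed $(x,t)$, $E$ is bounded on $\C$; near the removed poles, this follows from the maximum principle. By \eqref{Mtbound} and \eqref{dbarR},
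\[
\bar\partial E=EW,\qquad W=\tilde M\cR^{-1}(\bar\partial\cR)\tilde M^{-1},\qquad|W|\le Ct^{2-n}(1+|k|)^{-n}.
\]
Liouville's theorem gives a constant matrix $E_\infty$ such that
\begin{equation}\label{Eint}
E(k)=E_\infty+\frac1\pi\int_\C\frac{E(s)W(s)}{k-s}\,dA(s).
\end{equation}
The integral is bounded by $Ct^{2-n}\|E\|_\infty(1+|k|)^{-1}$.

For large positive $k$, we have $\tilde r=0$ and hence $H_+\cR=\mu^+d^{-\sigma_3}$. This tends to $I$ as $k\to+\infty$, by Theorem \ref{scatth}$(a)$ and Lemma \ref{dlemma}$(c)$. Thus $E_\infty=I$, and \eqref{Eint} implies that $\|E\|_\infty\le C$ for large $t$. Consequently,
\begin{equation}\label{close}
|k(\mu^+d^{-\sigma_3}-\tilde M)|\le Ct^{3-n}\qquad\text{for all large }k>0.
\end{equation}

\step{Step 5: Recover $q$.}
Since $d$ does not depend on $x$, the matrix $m=\mu^+d^{-\sigma_3}$ satisfies \eqref{mux}. Fix $t$. As $k\to+\infty$, $m\to I$ uniformly for $|x|\le2Kt$. Therefore
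\[
2ik\,m_{12}=q\,m_{22}-\partial_xm_{12}\to q
\]
as distributions in $x$. In the same way, $2ik\tilde M_{12}\to\tilde q$. Now \eqref{close} gives $|q-\tilde q|\le Ct^{3-n}$. The function $\tilde q$ does not depend on $n$, so the theorem follows.
\hfill$\Box$

\section{Long-time asymptotics}\label{asysec}
We can now state the connection formulas. Recall that $k_0=-x/2t$, that $b$ is the nonlinear Fourier series \eqref{Tdef}--\eqref{Sdef}, and that $\cB$ is given by \eqref{Bdef}. Let $\gamma_E$ be Euler's constant and set
\[
(\mathcal L\nu)(k)=\sum_{n\neq0}(\gamma_E+\log|n|)\,\hat\nu_ne^{2ink}.
\]

\begin{theorem}[Asymptotics in the defocusing case]\label{defth}
Let $\sigma=1$, and let $q$ be the comb solution with weights $\alpha\in\fs$. Define $\phi$ by
\begin{equation}\label{conn}
\cB(\phi)=b\,e^{2i\mathcal L\nu},\qquad\nu=\frac1{2\pi}\log(1+\sigma|b|^2).
\end{equation}
Then $\sigma|\phi|^2=\nu$, and
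\begin{equation}\label{ZM}
q(x,t)=t^{-1/2-i\nu(k_0)}e^{ix^2/2t}\phi(k_0)+O(t^{-1}\log t),\qquad t\to\infty,
\end{equation}
uniformly for $x\in\R$. The map $\alpha\mapsto\phi$ is a bijection of $\fs$ onto $C^\infty(\R/\pi\Z)$.
\end{theorem}

For the focusing case we need more notation. For $\xi\in\R$, define
\begin{equation}\label{deltadef}
\delta(k;\xi)=\lim_{L\to\infty}(2L)^{iN}\exp\Big(i\int_{-L}^{\xi}\frac{\nu(s)}{s-k}ds\Big)\prod_{\kappa\in\cZ,\ -L<\re\kappa<\xi}\frac{k-\bar\kappa}{k-\kappa},
\end{equation}
and let
\begin{equation}\label{delta0}
\delta_0(\xi)=\lim_{k\downarrow\xi}\delta(k;\xi)(2k-2\xi)^{-i\nu(\xi)}.
\end{equation}
The proof below shows that these limits exist. For $\xi\in\re\cZ$, let $\Sol_\xi(x,t)$ be the solution of \eqref{nls} with zero reflection coefficient, with eigenvalues the $\kappa\in\cZ$ for which $\re\kappa=\xi$, and with residue constants
\[
C_\kappa=c_\kappa\,\delta(\kappa;\xi)^{-2}.
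\]
If there is only one such eigenvalue $\kappa=\xi+i\eta$, this is the soliton of height $2\eta$ and velocity $-2\xi$:
\[
\Sol_\xi=\frac{-2i\bar\gamma}{1+|\gamma|^2/4\eta^2},\qquad\gamma=C_\kappa e^{2i\theta(\kappa)}.
\]

\begin{theorem}[Asymptotics in the focusing case]\label{focth}
Let $\sigma=-1$, and let $q$ be the comb solution with regular weights $\alpha\in\fs$. Define $\phi$ by
\begin{equation}\label{connf}
\cB(\phi)=b\,\frac a{|a|}\,\delta_0^2.
\end{equation}
Then $|\phi|^2=-\nu$, and the following hold as $t\to\infty$.
\begin{enumerate}[$(a)$]
\item Uniformly for $x\in\R$,
\[
q(x,t)=\sum_{\xi\in\re\cZ}\Sol_\xi(x,t)+O(t^{-1/2}).
\]
\item For each $\epsilon>0$, uniformly for all $x$ with $\dist(k_0,\re\cZ)\ge\epsilon$,
\[
q(x,t)=t^{-1/2-i\nu(k_0)}e^{ix^2/2t}\phi(k_0)+O(t^{-3/4}).
\]
\end{enumerate}
If $\cZ=\emptyset$, then $(b)$ holds for all $x$, and \eqref{connf} reduces to \eqref{conn}.
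\end{theorem}

\begin{remark}[The periodic equation]
By \eqref{pc}, every smooth periodic solution of the defocusing equation \eqref{per} satisfies
\[
v(y,s)=\overline{\phi(-y/2)}\,s^{-i\nu(-y/2)}+O(s^{1/2}|\log s|),\qquad s\to0,
\]
and every smooth profile occurs exactly once. In the focusing case with regular weights, $v$ stays bounded if $\cZ=\emptyset$. Otherwise it blows up at the rate $s^{-1/2}$ at the finitely many points $y=-2\re\kappa$ of the circle. Parts $(a)$ and $(b)$ together show that $v$ minus its solitons and its radiation term tends to zero in $L^2$ of the circle. Equation \eqref{jensen} is the corresponding balance of mass.
\end{remark}

\begin{remark}[A moving boundary]
If $v$ is odd, then $q$ vanishes at $x=0$ and at $x=\pi t$. Theorem \ref{defth} therefore also gives the long-time asymptotics for the Dirichlet problem on the expanding interval $0<x<\pi t$, provided that $e^{-ix^2/2}q(x,1)$ has a smooth odd $2\pi$-periodic extension.
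\end{remark}

\begin{remark}[A check on the constants]
For a single mass at the origin, \eqref{conn} gives $\phi=\alpha_0$, and \eqref{ZM} is exact. For small $\alpha$, expansion of \eqref{conn} shows that the $j$th Fourier coefficient of $\phi$ is
\[
\alpha_j+i\sigma\sum_{\omega\neq0}\Big(\gamma_E+\log|\omega|+\frac{i\pi}2\sgn\omega\Big)\alpha_{j_1}\bar\alpha_{j_2}\alpha_{j_3}
\]
up to terms of fifth order. One iteration of \eqref{Asys} gives the same expression.
\end{remark}

\noindent{\it Proof of Theorems \ref{defth} and \ref{focth}.}

\step{Step 1: Recall the decaying case.}
Let $\tilde q$ be a Schwartz class solution with scattering data $(\tilde r,\tilde\cZ,\tilde c_\kappa)$ as in Section \ref{locsec}, and let $\tilde\nu=-\frac1{2\pi}\log(1-\sigma|\tilde r|^2)$. Put
\[
\tilde\delta(k;\xi)=\exp\Big(i\int_{-\infty}^\xi\frac{\tilde\nu(s)}{s-k}ds\Big)\prod_{\kappa\in\tilde\cZ,\ \re\kappa<\xi}\frac{k-\bar\kappa}{k-\kappa},
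\]
and define $\tilde\delta_0$ as in \eqref{delta0}. Define $\tilde\phi$ by
\begin{equation}\label{tphi}
|\tilde\phi|^2=\sigma\tilde\nu,\qquad\arg\tilde\phi=\frac\pi4+\arg\Gamma(i\tilde\nu)-\arg\tilde r+2\arg\tilde\delta_0.
\end{equation}
The following statements hold as $t\to\infty$, uniformly for $k_0$ in a compact interval $\mathcal I$. For $\sigma=1$, see \cite{DZ94} and \cite[\S1]{DMM}, where time is scaled by a factor $2$. For $\sigma=-1$, see \cite[Theorem 1.1]{BJM}. In these references the factor $t^{-i\tilde\nu}$ appears as $(4t)^{-i\tilde\nu}$; we have absorbed the constant in $\tilde\delta_0$.
\begin{enumerate}[(A)]
\item If $\mathcal I$ contains no point of $\re\tilde\cZ$, then
\[
\tilde q=t^{-1/2-i\tilde\nu(k_0)}e^{ix^2/2t}\tilde\phi(k_0)+O(t^{-3/4}).
\]
For $\sigma=1$, the error is $O(t^{-1}\log t)$.
\item If $\mathcal I$ contains exactly one point $\xi$ of $\re\tilde\cZ$, then $\tilde q$ differs by $O(t^{-1/2})$ from the reflectionless solution with the eigenvalues $\kappa\in\tilde\cZ$, $\re\kappa=\xi$, and the residue constants
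\[
\tilde c_\kappa\,\tilde\delta(\kappa;\xi)^{-2}\exp\Big(-2i\int_\xi^{k_0}\frac{\tilde\nu(s)}{s-\kappa}ds\Big).
\]
\end{enumerate}

\step{Step 2: Localize.}
Apply Theorem \ref{locth} with $K=\pi$. For $|\xi|\le K$, a comparison of \eqref{ddef} and \eqref{deltadef} gives $\delta(k;\xi)=d(k)\tilde\delta(k;\xi)$. In particular, the limits \eqref{deltadef} and \eqref{delta0} exist for these $\xi$. They exist for all $\xi$, since $\delta(k+\pi;\xi+\pi)=\delta(k;\xi)$.

By \eqref{tdata}, we have $\tilde\nu=\nu$ and $\tilde r\tilde\delta_0^{-2}=r\delta_0^{-2}$ on $[-K,K]$. We also have $\tilde c_\kappa\tilde\delta(\kappa;\xi)^{-2}=C_\kappa$ when $\re\kappa=\xi\in[-K,K]$. Since $r=\sigma\bar b/a$ and $\arg\Gamma(1+i\nu)=\arg\Gamma(i\nu)+\sigma\pi/2$, equations \eqref{Bdef} and \eqref{tphi} yield
\[
|\cB(\tilde\phi)|=|b|,\qquad\arg\cB(\tilde\phi)=\arg b+\arg a+2\arg\delta_0.
\]
Thus $\tilde\phi$ is the function \eqref{connf} on $[-K,K]$, for both signs of $\sigma$. With this definition of $\phi$, statement (A) gives \eqref{ZM} and Theorem \ref{focth}$(b)$ for $|k_0|\le\pi$. Both $q$ and the leading term obey \eqref{boost}, so the estimates hold uniformly for all admissible $x$.

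\step{Step 3: Identify the solitons.}
A reflectionless solution depends on $(x,t)$ only through the numbers $\gamma_\kappa=C_\kappa e^{2i\theta(\kappa)}$. It is obtained from a finite linear system that is uniquely solvable for all values of these numbers; see \cite{BJM}. So it is a smooth function of $(\gamma_\kappa)$ that vanishes at the origin. Conjugating the RH problem by the Blaschke product of the eigenvalues, we see that it is also a smooth function of $(\gamma_\kappa^{-1})$ that vanishes at the origin.

By \eqref{sign}, it follows that $|\Sol_\xi|\le Ce^{-ct|k_0-\xi|}$. It also follows that the factors $1+O(|k_0-\xi|)$ in (B) change $\Sol_\xi$ by at most
\[
C|k_0-\xi|e^{-ct|k_0-\xi|}=O(t^{-1}).
\]
Covering $[-\pi,\pi]$ by finitely many intervals as in (A) and (B), we obtain Theorem \ref{focth}$(a)$ for $|k_0|\le\pi$. Since $C_{\kappa+\pi}=C_\kappa$, the sum of the solitons obeys \eqref{boost}. Hence the estimate holds for all $x$.

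\step{Step 4: Simplify the phase.}
Suppose that $\cZ=\emptyset$, so that $N=\hat\nu_0$. For $k>\xi$, equation \eqref{deltadef} becomes
\[
\delta(k;\xi)=(2k-2\xi)^{i\hat\nu_0}\exp\Big(-i\sum_{n\ne0}\hat\nu_ne^{2ink}\int_{k-\xi}^\infty\frac{e^{-2inu}}u\,du\Big).
\]
As $k\downarrow\xi$, the integral equals $-\gamma_E-\log(2|n|(k-\xi))-\frac{i\pi}2\sgn n+o(1)$. Therefore
\[
\delta_0^2=\exp\Big(2i\mathcal L\nu-\pi\sum_{n}\sgn(n)\hat\nu_ne^{2ink}\Big).
\]
Since $a$ has no zeros, $\log a=\pi\hat\nu_0+2\pi\sum_{n>0}\hat\nu_ne^{2ink}$. Hence $\delta_0^2\,a/|a|=e^{2i\mathcal L\nu}$, and \eqref{connf} reduces to \eqref{conn}.

\step{Step 5: Invert the connection map.}
Let $\sigma=1$. The map $\alpha\mapsto\beta$ is a bijection of $\fs$, because the moduli $|\beta_j|$ determine the $\nu_j$ and hence the phase factors in \eqref{Tdef}. Similarly, $b\mapsto\phi$ is a bijection of $C^\infty(\R/\pi\Z)$, because $\nu=|\phi|^2$. By Lemma \ref{invlemma}, $\beta\mapsto b$ is a bijection of $\fs$ onto $C^\infty(\R/\pi\Z)$.
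\hfill$\Box$

\medskip
We finally apply Theorem \ref{focth} to vortex filaments. Consider an infinite polygonal line with finitely many corners, located at integer values $j$ of the arclength, with turning angles $\vartheta_j\in[0,\pi)$. Banica and Vega \cite{BV} constructed its evolution under the binormal flow, which we normalize as $\mathbf x_t=\frac12\mathbf x_x\wedge\mathbf x_{xx}$. The curvature of the evolving curve is $2|q|$, where $q$ is a focusing comb solution with $e^{-\pi|\alpha_j|^2}=\cos(\vartheta_j/2)$.

\begin{corollary}[Polygonal vortex filaments]\label{polycor}
If $\sum_j\vartheta_j<\pi$, then the filament emits no solitons, and its curvature is
\[
2\Big(-\frac{\log|a(k_0)|}{\pi t}\Big)^{1/2}+O(t^{-3/4}),\qquad t\to\infty,
\]
uniformly along the filament. If there are exactly two corners, at $j=0$ and $j=1$, and $\vartheta_0+\vartheta_1>\pi$, then the filament emits infinitely many solitons. Their velocities form an arithmetic progression with difference $2\pi$, and each has maximal curvature
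\[
2\log\Big(\tan\frac{\vartheta_0}2\,\tan\frac{\vartheta_1}2\Big).
\]
\end{corollary}

\begin{proof}
The unitary matrix $T_j(1)$ has eigenvalues $e^{\pm i\vartheta_j/2}$. It therefore increases the angle $\arctan|u_2/u_1|$ of a vector $u\in\C^2$ by at most $\vartheta_j/2$. The matrix $\Delta$ in \eqref{layers} does not increase this angle when $|z|\le1$. If $\sum\vartheta_j<\pi$, the angle stays below $\pi/2$, so $a$ has no zeros in the closed disk.

For two corners, we have $a=\cos(\vartheta_0/2)\cos(\vartheta_1/2)-\beta_1\bar\beta_0z$ with $|\beta_j|=\sin(\vartheta_j/2)$. The only zero has modulus $e^{-2\eta}=\cot(\vartheta_0/2)\cot(\vartheta_1/2)$, which is less than $1$ exactly when $\vartheta_0+\vartheta_1>\pi$. The corresponding solitons have maximal curvature $4\eta$. Both claims now follow from Theorem \ref{focth}.
\end{proof}

\section{Concluding remarks}
The solutions \eqref{comb} have infinite mass and no initial value in the usual sense, but their scattering data are simple. The reason is that the Lax pair can be solved at both ends of the time axis. As $t\to0$, each mass contributes its own parabolic cylinder problem, and the scattering matrix is the ordered product of the contributions. As $t\to\infty$, each ray sees only one stationary point. Equating the two descriptions gives the connection formulas \eqref{conn} and \eqref{connf}.

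Since the error in Theorem \ref{locth} is smaller than every power of $t$, higher order expansions for Schwartz class solutions also carry over to comb solutions with regular weights.

\appendix
\section{Inversion of the nonlinear Fourier series}
Let $\sigma=1$, so that $e^{\pi\nu_j}=(1+|\beta_j|^2)^{1/2}$ and $S$ depends only on $\beta$. In this appendix, functions are regarded as functions of $z$ on the unit circle. We use the fact that every Laurent polynomial is the entry $b$ of $S$ for some finitely supported $\beta$ \cite[Lecture 1]{TT}. The argument below follows the Riemann-Hilbert factorization in \cite{TT}.

\begin{lemma}\label{invlemma}
The map $\beta\mapsto b$ is a bijection of $\fs$ onto the smooth functions on the unit circle.
\end{lemma}

\begin{proof}
By Lemma \ref{reglemma}, $\log a$ is analytic in the disk. It is real at $z=0$, and its real part on the circle is $\frac12\log(1+|b|^2)$. Thus $a$ and $r=\bar b/a$ are determined by $b$ and depend continuously on $b$ in $C^\infty$. Moreover, $\varrho=\sup|r|<1$.

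Let $(\mathsf a_j,\mathsf b_j)$ be the first row of $S_{\ge j}$. The first row of $S_{<j}=S_{\ge j}^{-1}S$ is
\[
\big(a(\bar{\mathsf a}_j-\mathsf b_jr),\ \bar a(\bar{\mathsf a}_j\bar r-\mathsf b_j)\big).
\]
Its first entry is a power series with constant term $a(0)/\mathsf a_j(0)$, and its second entry contains only exponents less than $j$. Let $\Pi_{\ge j}$ and $\Pi_{\le0}$ be the Fourier projections onto the indicated exponents. Dividing the two entries by $a$ and $\bar a$ and projecting, we obtain
\begin{equation}\label{hankel}
\bar{\mathsf a}_j=\mathsf a_j(0)^{-1}+\Pi_{\le0}(\mathsf b_jr),\qquad\mathsf b_j=\Pi_{\ge j}(\bar{\mathsf a}_j\bar r).
\end{equation}
Since $\varrho<1$, this system determines $\mathsf a_j(0)(\bar{\mathsf a}_j,\mathsf b_j)$ uniquely in $L^2$. The coefficient of $z^j$ in $\mathsf b_j$ is $\mathsf a_j(0)\beta_j(1+|\beta_j|^2)^{-1/2}$. Hence $b$ determines $\beta_j$, and the map is injective.

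The same coefficient has modulus at least $|\beta_j|$. Since $\mathsf a_j(0)\ge1$, equation \eqref{hankel} gives $\|\mathsf a_j\|_{L^2}\le(1-\varrho^2)^{-1}$ for the normalized measure on the circle. Since $\bar{\mathsf a}_j$ contains only nonpositive exponents, $\bar r$ may be replaced by $\Pi_{\ge j}\bar r$ in \eqref{hankel}. Therefore
\[
|\beta_j|\le(1-\varrho^2)^{-1}\|\Pi_{\ge j}(b/\bar a)\|_{L^\infty}.
\]
The sequence $(\bar\beta_{-j})$ has the transposed matrix $S^T$ as its product, so also
\[
|\beta_{-j}|\le(1-\varrho^2)^{-1}\|\Pi_{\ge j}(\bar b/\bar a)\|_{L^\infty}.
\]
Given a smooth $b$, apply these estimates to the finitely supported sequences that correspond to the partial sums of its Fourier series. These sequences are bounded in every norm $\|\cdot\|_m$. A subsequence converges in $\fs$, and its limit is mapped to $b$.
\end{proof}

\begin{thebibliography}{99}
\small

\bibitem{BLTV}
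V. Banica, R. Luc\`a, N. Tzvetkov, and L. Vega, Blow-up for the 1D cubic NLS, {\it Comm. Math. Phys.} {\bf 405} (2024), arXiv:2304.11050.

\bibitem{BV}
V. Banica and L. Vega, Evolution of polygonal lines by the binormal flow, {\it Ann. PDE} {\bf 6} (2020), arXiv:1807.06948.

\bibitem{BVs}
V. Banica and L. Vega, Turbulent solutions of the binormal flow and the 1D cubic Schr\"odinger equation, arXiv:2412.14013.

\bibitem{BC}
R. Beals and R. R. Coifman, Scattering and inverse scattering for first order systems, {\it Comm. Pure Appl. Math.} {\bf 37} (1984), 39--90.

\bibitem{BJM}
M. Borghese, R. Jenkins, and K. D. T.-R. McLaughlin, Long time asymptotic behavior of the focusing nonlinear Schr\"odinger equation, {\it Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} {\bf 35} (2018), 887--920, arXiv:1604.07436.

\bibitem{BrV}
M. Bravin and L. Vega, On the one dimensional cubic NLS in a critical space, {\it Discrete Contin. Dyn. Syst.} {\bf 42} (2022), arXiv:2107.01934.

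\bibitem{DZ93}
P. Deift and X. Zhou, A steepest descent method for oscillatory Riemann-Hilbert problems. Asymptotics for the MKdV equation, {\it Ann. of Math.} {\bf 137} (1993), 295--368.

\bibitem{DZ94}
P. Deift and X. Zhou, Long-time asymptotics for integrable systems. Higher order theory, {\it Comm. Math. Phys.} {\bf 165} (1994), 175--191.

\bibitem{DMM}
M. Dieng, K. D. T.-R. McLaughlin, and P. D. Miller, Dispersive asymptotics for linear and integrable equations by the $\bar\partial$ steepest descent method, {\it Fields Inst. Commun.} {\bf 83} (2019), 253--291, arXiv:1809.01222.

\bibitem{FT}
L. D. Faddeev and L. A. Takhtajan, {\it Hamiltonian methods in the theory of solitons}, Springer, Berlin, 1987.

\bibitem{GRV}
S. Guti\'errez, J. Rivas, and L. Vega, Formation of singularities and self-similar vortex motion under the localized induction approximation, {\it Comm. Partial Differential Equations} {\bf 28} (2003), 927--968.

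\bibitem{H}
H. Hasimoto, A soliton on a vortex filament, {\it J. Fluid Mech.} {\bf 51} (1972), 477--485.

\bibitem{I}
A. R. Its, Asymptotic behavior of the solutions to the nonlinear Schr\"odinger equation, and isomonodromic deformations of systems of linear differential equations, {\it Soviet Math. Dokl.} {\bf 24} (1981), 452--456.

\bibitem{KPV}
C. E. Kenig, G. Ponce, and L. Vega, On the ill-posedness of some canonical dispersive equations, {\it Duke Math. J.} {\bf 106} (2001), 617--633.

\bibitem{K}
N. Kita, Mode generating property of solutions to the nonlinear Schr\"odinger equations in one space dimension, {\it GAKUTO Internat. Ser. Math. Sci. Appl.} {\bf 26} (2006), 111--128.

\bibitem{MM}
K. T.-R. McLaughlin and P. D. Miller, The $\bar\partial$ steepest descent method and the asymptotic behavior of polynomials orthogonal on the unit circle with fixed and exponentially varying nonanalytic weights, {\it Int. Math. Res. Pap.} (2006), Art. ID 48673.

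\bibitem{TT}
T. Tao and C. Thiele, {\it Nonlinear Fourier analysis}, IAS/Park City lecture notes, arXiv:1201.5129.

\bibitem{WW}
E. T. Whittaker and G. N. Watson, {\it A course of modern analysis}, 4th ed., Cambridge University Press, 1927.

\bibitem{ZM}
V. E. Zakharov and S. V. Manakov, Asymptotic behavior of non-linear wave systems integrated by the inverse scattering method, {\it Soviet Physics JETP} {\bf 44} (1976), 106--112.

\end{thebibliography}

\end{document}
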